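# A short proof of the entropy and escape of mass inequality in real rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einsiedler, Kadyrov and Pohl proved that, for a diagonal flow on a finite-volume quotient of a rank one Lie group, mass that escapes to the cusps carries at most half of the maximal entropy. We give a short proof of their theorem in full generality. It uses no coordinates on the group, no decomposition of orbits into cusp excursions, and no ergodic theorem.

## 1. Introduction

Let $G$ be a connected semisimple Lie group of real rank one with finite centre, let $\Gamma<G$ be a lattice, and let $X=\Gamma\backslash G$. Let $a_t=\exp(tY)$, where $Y\neq0$ and $\operatorname{ad}Y$ is diagonalizable over $\mathbb R$. Put $Tx=xa_1$.

Let $h$ be the sum of the positive eigenvalues of $\operatorname{ad}Y$, counted with multiplicity. It is classical that $h$ is the entropy of Haar measure and the maximal entropy of $T$ [MT, §9]. We use this only to identify the constant in the theorem.

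**Theorem** ([EKP, Theorem A]). *Let $\mu_j$ be $T$-invariant probability measures on $X$ that converge to a measure $\nu$ in the weak\* topology, that is, against $C_c(X)$. Then*
$$
\limsup_{j\to\infty}h_{\mu_j}(T)\le \nu(X)\,h_{\nu/\nu(X)}(T)+\frac h2\bigl(1-\nu(X)\bigr),
$$
*where the first term is $0$ if $\nu=0$.*

In particular, $\limsup h_{\mu_j}(T)\ge c$ implies $\nu(X)\ge 2c/h-1$.

### Previous work

The bound on the mass was proved for $\mathrm{SL}_2(\mathbb Z)\backslash \mathrm{SL}_2(\mathbb R)$ by Einsiedler, Lindenstrauss, Michel and Venkatesh [ELMV]. The Theorem is due to Einsiedler, Kadyrov and Pohl [EKP]. Kadyrov and Pohl [KP] showed that the factor $\frac12$ is sharp.

The proof in [EKP, §§2–7] computes heights along orbits in explicit coordinates. It then splits long orbits into excursions between several height levels and counts Bowen balls by induction over the excursions. The count is converted into entropy using the ergodic decomposition and the theorems of Birkhoff, Shannon–McMillan–Breiman and Brin–Katok.

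Riquelme and Velozo [RV] adapted this method to geodesic flows on geometrically finite manifolds. Velozo [V] treated arbitrary pinched negatively curved manifolds, using return times, Katok's entropy formula and entropy density of ergodic measures. Related bounds appear in [KKLM, GST, Mo1, Mo2], with the maximal entropy in place of the entropy of the limit measure.

### What is new

The contribution of this note is the proof. Instead of following whole excursions, we estimate a single step of $T^n$.

1. Deep in a cusp, the points of a unit ball whose height changes by $k$ in time $n$ land in a ball of radius $(n-k)/2+O(1)$. This is one application of the four-point inequality (Lemma 1).
2. Such a step therefore costs at most $\frac h2(n-k)+O(1)$ in entropy. An elementary count makes this precise for every invariant measure, ergodic or not (Lemma 3).
3. The cost is affine in $k$, and the change of height has mean zero by invariance. What remains is $\frac h2n$.

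Several ideas are borrowed. The explanation of $\frac12$ as an average over ascent and descent is from [ELMV]. Adding a term that averages to zero is the idea behind Mor's linear functionals [Mo2], where it is implemented by coding trajectories; here it is simply a bounded coboundary. Lemma 3 is in the spirit of Bowen [B] and Ruelle [R], and its proof uses Misiurewicz's device of compact subsets [Mi]. Lemmas 1 and 2 are standard in kind, and we prove both.

## 2. Background

Choose a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $Y\in\mathfrak p$. Let $M=G/K$ be the corresponding symmetric space, with base point $o$. Scale its metric so that the geodesic $t\mapsto a_to$ has unit speed.

Give $G$ a left-invariant Riemannian metric, scaled so that $g\mapsto go$ is $1$-Lipschitz. Give $X$ the quotient metric, and let $\pi:G\to X$ be the projection. A *unit ball* always means a closed ball of radius $1$ in $G$.

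We use three classical geometric facts.

**(A)** The curvature of $M$ is bounded above by a negative constant, so $M$ is Gromov hyperbolic [BH, III.H.1]. That is, there is $\delta\geq 0$ such that for all $p,q,m,z\in M$,
$$
d(q,m)+d(p,z)\le\max\{d(q,p)+d(m,z),\ d(q,z)+d(m,p)\}+\delta .
$$

**(B)** A ball of radius $R$ in $M$ has volume $O(e^{hR})$. Indeed, in polar coordinates the volume is a constant times $\int_0^R\prod_\lambda\sinh(\lambda t)\,dt$, where $\lambda$ runs over the positive eigenvalues of $\operatorname{ad}Y$ [H, Ch. I, §5].

**(C)** There is a $\Gamma$-invariant family of pairwise disjoint open horoballs in $M$ such that $\Gamma$ acts cocompactly on the complement $M_0$ of their union. This is the geometric form of the cusp decomposition of Garland and Raghunathan [GR, Theorems 0.6 and 0.7], which is also the starting point of [EKP].

From (B) we get a constant $C_0$ such that, for all $m\in M$ and $R\ge0$,
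$$
\{g\in G: d(go,m)\le R\}\ \text{ can be covered by at most } C_0e^{hR}\text{ unit balls.}\tag{1}
$$
To see this, take a maximal $1$-separated subset. The open balls of radius $\frac12$ about its points are disjoint and project into the ball of radius $R+1$ about $m$. Since $K$ is compact, Haar measure projects to a multiple of the volume on $M$, so (B) bounds the number of points.

Define the *height* by $f(p)=d(p,M_0)$. It is $\Gamma$-invariant and $1$-Lipschitz. Inside each horoball it is the distance to the bounding horosphere, so there it is a Busemann function, increasing towards the centre. We also write $f(\Gamma g)=f(go)$. On $X$, the sets $\{f\le s\}$ are compact by (C), and $|f\circ T-f|\le1$.

For a map $S$ and a finite partition $\mathcal P$, write $\mathcal P^L=\bigvee_{i=0}^{L-1}S^{-i}\mathcal P$. From entropy theory we need only the basic properties [W, Ch. 4 and §8.1]: entropy is affine in the measure, $h_\mu(T^n)=nh_\mu(T)$, and
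$$
h_\mu(S,\mathcal P)=\inf_L\tfrac1LH_\mu(\mathcal P^L),\qquad
h_\mu(S,\mathcal P)\le h_\mu(S,\mathcal Q)+H_\mu(\mathcal P\mid\mathcal Q).
$$

## 3. Three lemmas

The first lemma is the source of the factor $\frac12$.

**Lemma 1.** *Let $p\in M$ and $|k|\le R<f(p)$. Then the set*
$$\{q\in M: d(p,q)\le R,\ f(q)\ge f(p)+k\}$$
*lies in a ball of radius $\frac12(R-k)+\delta$.*

*Proof.* Let $\rho$ be the unit speed ray from $p$ to the centre of the horoball containing $p$. Any $q$ in the set lies in the same horoball, because $d(p,q)<f(p)$. Hence
$$
\lim_{t\to\infty}\bigl(t-d(q,\rho(t))\bigr)=f(q)-f(p)\ge k .
$$
Put $\tau=\frac12(R+k)\ge0$ and apply (A) with $m=\rho(\tau)$ and $z=\rho(t)$. Subtracting $t$ and letting $t\to\infty$ gives
$$
d(q,m)\le\max\{R-\tau,\ \tau-k\}+\delta=\tfrac12(R-k)+\delta.\qquad\blacksquare
$$

The second lemma says that orbit segments in $G$ that are close at both ends are close throughout.

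**Lemma 2.** *For every $r>0$ there is $\varepsilon>0$ with the following property. If $g,g'\in G$ and $t\ge0$ satisfy $d(g,g')<\varepsilon$ and $d(ga_t,g'a_t)<\varepsilon$, then $d(ga_u,g'a_u)<r$ for all $0\le u\le t$.*

*Proof.* Let $\psi(w)$ be the largest absolute value of a matrix entry of $\operatorname{Ad}(w)-I$, in a fixed eigenbasis of $\operatorname{ad}Y$. The function $\psi$ is continuous and vanishes exactly on the finite centre of $G$. After decreasing $r$, we may therefore assume that $\psi\ge\theta>0$ on the sphere of radius $r$ about $e$. Choose $\varepsilon<r$ so that $\psi<\theta$ on the $\varepsilon$-ball about $e$.

Put $w_u=a_{-u}g^{-1}g'a_u$, so that $d(e,w_u)=d(ga_u,g'a_u)$. Each entry of $\operatorname{Ad}(w_u)-I$ has the form $ce^{\lambda u}$, so its absolute value is monotone in $u$. Thus
$$\psi(w_u)\le\max\{\psi(w_0),\psi(w_t)\}<\theta \qquad (0\le u\le t).$$
The path $w_u$ starts inside the sphere of radius $r$ and never meets it. $\blacksquare$

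For $n\ge1$ and $A\subset X$, let $c_n(A)$ be the least positive integer $c$ such that, for every unit ball $B$,
$$
(B\cap\pi^{-1}A)\,a_n\ \text{ can be covered by $c$ unit balls.}
$$
The set $Ba_n$ projects into a ball of radius $n+1$ in $M$. So (1) gives the trivial bound
$$
c_n(A)\le C_0e^{h(n+1)}.\tag{2}
$$

**Lemma 3.** *Let $S=T^n$. For every $S$-invariant probability measure $\mu$ and every finite Borel partition $\mathcal P$ of $X$,*
$$
h_\mu(S)\le h_\mu(S,\mathcal P)+\sum_{A\in\mathcal P}\mu(A)\log c_n(A)+\log2 .
$$

*Proof.* Let $\mathcal R=\{R_1,\dots,R_l\}$ be any finite Borel partition. Choose compact sets $Q_i\subset R_i$, let $Z$ be their union, and put $Q_0=X\setminus Z$ and $\mathcal Q=\{Q_0,\dots,Q_l\}$. Then
$$
h_\mu(S,\mathcal R)\le h_\mu(S,\mathcal Q)+\mu(Q_0)\log l.\tag{3}
$$
Let $r>0$ be smaller than the mutual distances of $Q_1,\dots,Q_l$, and take $\varepsilon$ from Lemma 2. Fix a compact set $D\subset G$ with $\pi(D)\supset Z$. The constants $C,C'$ below depend on $D$ and $\varepsilon$, but not on $L$ or $E$.

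Let $E=\bigcap_{i<L}S^{-i}A_i$ be an atom of $\mathcal P^L$, and put $\tilde E=D\cap\pi^{-1}E$. For $i<L$ we have $\tilde Ea_{ni}\subset\pi^{-1}A_i$. So if $N$ unit balls cover $\tilde Ea_{ni}$, then $Nc_n(A_i)$ unit balls cover $\tilde Ea_{n(i+1)}$. By induction, $\tilde Ea_{nL}$ is covered by $C\prod_{i<L}c_n(A_i)$ unit balls.

Cut $D$, and each of these unit balls, into boundedly many pieces of diameter less than $\varepsilon$. This writes $\tilde E$ as a union of at most $C'\prod_{i<L}c_n(A_i)$ sets $V$ such that both $V$ and $Va_{nL}$ have diameter less than $\varepsilon$.

By Lemma 2, each set $S^i\pi(V)$ with $0\le i<L$ has diameter at most $r$. It therefore meets at most two atoms of $\mathcal Q$, namely $Q_0$ and one other. Since $E\cap Z\subset\pi(\tilde E)$, it follows that $E\cap Z$ meets at most $C'2^L\prod_{i<L}c_n(A_i)$ atoms of $\mathcal Q^L$. The set $E\cap Q_0$ meets at most $(l+1)^L$ atoms.

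Conditioning on $\mathcal P^L\vee\{Z,Q_0\}$ and using the invariance of $\mu$, we get
$$
\begin{aligned}
H_\mu(\mathcal Q^L)\le{}& H_\mu(\mathcal P^L)+\log2+\log(C'2^L)\\
&+L\sum_{A\in\mathcal P}\mu(A)\log c_n(A)+L\,\mu(Q_0)\log(l+1).
\end{aligned}
$$
Divide by $L$, let $L\to\infty$, and insert the result in (3). By inner regularity, $\mu(Q_0)$ can be made arbitrarily small. Taking the supremum over $\mathcal R$ finishes the proof. $\blacksquare$

## 4. Proof of the Theorem

Fix $s\ge1$ with $\nu\{f=s\}=0$; this excludes only countably many $s$. Fix an integer $n\ge1$ and put $S=T^n$. We will let $j$, then $n$, then $s$ tend to infinity.

### Step 1. The change of height has mean zero

Put
$$
F=\max(f,\,s+n),\qquad \varphi=F\circ S-F .
$$
Since $|f\circ S-f|\le n$, we have
$$
|\varphi|\le n,\qquad \varphi=0\ \text{ on }\{f\le s\},\qquad \varphi=f\circ S-f\ \text{ on }\{f>s+2n\}.
$$
Every $T$-invariant probability measure $\mu$ satisfies
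$$
\int\varphi\,d\mu=0.\tag{4}
$$
Indeed, the functions $\min(F,N)\circ S-\min(F,N)$ have integral zero, are bounded by $n$ in absolute value, and tend pointwise to $\varphi$ as $N\to\infty$.

### Step 2. The partitions

Choose $0<\eta\le1$ so that $B(e,\eta)a_n\subset B(a_n,1)$, where $B(g,r)$ denotes the closed $r$-ball in $G$. By left invariance, right multiplication by $a_n$ maps every $\eta$-ball into a unit ball.

Partition the compact set $\{f\le s\}$ into finitely many Borel sets $P_i$ of diameter less than $\eta$ with $\nu$-null boundaries. To obtain them, cover it by finitely many small balls with null boundaries, intersect these with $\{f\le s\}$, and make them disjoint. Let $\mathcal P$ consist of the sets $P_i$ and the set $\{f>s\}$.

Refine $\mathcal P$ to $\mathcal P'$ by splitting $\{f>s\}$ into the $2n+2$ sets
$$
W=\{s<f\le s+2n\},\qquad U_k=\{f>s+2n,\ k\le\varphi<k+1\}\quad(k=-n,\dots,n).
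$$
Then every invariant probability measure $\mu$ satisfies
$$
h_\mu(S,\mathcal P')\le h_\mu(S,\mathcal P)+\log(2n+2).\tag{5}
$$

### Step 3. The cost of one step

We claim that there is a constant $C_s$, **independent of $n$**, such that whenever $x\in A\in\mathcal P'$,
$$
\log c_n(A)\le C_s+\frac h2\Bigl(n\,\mathbf 1_{\{f>s\}}(x)-\varphi(x)\Bigr)+hn\,\mathbf 1_W(x).\tag{6}
$$

*Case $A=P_i$.* Fix a compact set $D_s\subset G$ with $\pi(D_s)\supset\{f\le s\}$, and choose $g\in D_s$ with $\pi(g)=x$. The balls $B(\gamma g,\eta)$, $\gamma\in\Gamma$, cover $\pi^{-1}A$, and $a_n$ maps each of them into a unit ball. If the balls for $\gamma$ and $\gamma'$ both meet a given unit ball, then $d(g,\gamma^{-1}\gamma'g)\le4$. Hence
$$
c_n(A)\le\#\{\gamma\in\Gamma: d(D_s,\gamma D_s)\le4\}.
$$
This number is finite and independent of $n$. Since $\varphi(x)=0$, (6) holds.

*Case $A=W$.* Here (6) follows from (2), because $n-\varphi\ge0$.

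*Case $A=U_k$.* Let $B$ be a unit ball that meets $\pi^{-1}A$. Fix $g_0\in B\cap\pi^{-1}A$ and put $p=g_0o$. Then $f(p)>s+2n\ge n+2$. For any $g\in B\cap\pi^{-1}A$, the point $q=ga_no$ satisfies
$$
d(p,q)\le n+2,\qquad f(q)\ge f(go)+k\ge f(p)+k-2 .
$$
Apply Lemma 1 with $R=n+2$ and with $k-2$ in place of $k$. It shows that all these points $q$ lie in one ball of radius $\frac12(n-k)+2+\delta$. By (1),
$$
\log c_n(A)\le\log C_0+h(2+\delta)+\tfrac h2(n-k).
$$
Since $k>\varphi(x)-1$, this proves (6).

Now apply Lemma 3 to $\mathcal P'$, use (5), and integrate (6). The term $\varphi$ disappears by (4). Dividing by $n$, we find that every $T$-invariant probability measure $\mu$ satisfies
$$
h_\mu(T)\le\frac1nh_\mu(S,\mathcal P)+\frac h2\,\mu\{f>s\}+h\,\mu(W)+\frac{C_s+\log(4n+4)}n.\tag{7}
$$

### Step 4. The limits

Extend $T$ to a homeomorphism of the one-point compactification $X\cup\{\infty\}$, fixing $\infty$. On this space the $\mu_j$ converge weakly to the invariant probability measure
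$$
\nu^*=\nu+(1-\nu(X))\,\delta_\infty .
$$
Since entropy is affine, $h_{\nu^*}(T)=\nu(X)\,h_{\nu/\nu(X)}(T)$.

Add $\infty$ to the atom $\{f>s\}$ of $\mathcal P$, where it is an interior point. The atoms of $\mathcal P$ then have $\nu^*$-null boundaries, and by invariance so do those of $\mathcal P^L$. Thus $H_{\mu_j}(\mathcal P^L)\to H_{\nu^*}(\mathcal P^L)$ for every $L$, and
$$
\limsup_j h_{\mu_j}(S,\mathcal P)\le\inf_L\tfrac1LH_{\nu^*}(\mathcal P^L)\le h_{\nu^*}(S)=n\,h_{\nu^*}(T).
$$

We also have $\mu_j\{f>s\}\to1-\nu\{f\le s\}$. Since $W$ lies in the compact set $\{s\le f\le s+2n\}$, we have $\limsup_j\mu_j(W)\le\nu\{f\ge s\}$. So (7) gives
$$
\limsup_jh_{\mu_j}(T)\le h_{\nu^*}(T)+\frac h2\bigl(1-\nu\{f\le s\}\bigr)+h\,\nu\{f\ge s\}+\frac{C_s+\log(4n+4)}n .
$$

Only the last term depends on $n$, and it tends to $0$ as $n\to\infty$. Finally let $s\to\infty$. Since $\nu$ is a finite measure on $X$, we have $\nu\{f\le s\}\to\nu(X)$ and $\nu\{f\ge s\}\to0$. This proves the Theorem. $\blacksquare$
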